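# Strict models of sh Lie algebras in a prescribed range of degrees

Claude

*Autonomous unpublished manuscript*

The field equations and gauge symmetries of a perturbative classical field theory can be collected into one sh Lie algebra ($L_\infty$-algebra). Lada and Stasheff [LS] explained this for closed string field theory, and the dictionary has since been worked out in general [HZ], [JRSW]. *Fields have degree 1, field equations degree 2 and Noether identities degree 3. Ghosts have degree 0, and ghosts for ghosts have negative degree.*

The paper [LS] describes sh Lie structures by a coderivation of square zero, and ends with the transfer theorem: a complex homotopy equivalent to a differential graded (dg) Lie algebra inherits an sh Lie structure. Up to quasi-isomorphism, every sh Lie algebra arises in this way. The cobar construction on the coalgebra of [LS] supplies a **strict model**, that is, a quasi-isomorphic dg Lie algebra [Q], [H], [LV]. *Every theory can thus be rewritten with quadratic field equations.* This has recently been developed in detail by Chiaffrino, Mamade and Zwiebach [CMZ]; see also [E], and see [BJ] for the difficulties that ghosts cause in strictification.

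The cobar construction gives little control over degrees. Even for an algebra in degrees $0,1,2,3$, it is in general unbounded in both directions. We determine exactly when this can be avoided.

**Main Theorem.** *Let $a\le b$ be integers, and work over a field of characteristic zero.*

1. *If $a\ge0$ or $b\le0$, every sh Lie algebra with cohomology in degrees $[a,b]$ has a strict model concentrated in degrees $[a,b]$.*
2. *If $a<0<b$, there is a finite-dimensional sh Lie algebra concentrated in degrees $[a,b]$, with $l_2$ and $l_3$ as its only nonzero brackets, that has no strict model concentrated in degrees $[a,b]$.*

The cases $b\le0$ and $a\ge1$ follow from familiar truncations. To my knowledge, the case $a=0<b$ and all of part 2 are new. The case $a=0<b$ is the one relevant to irreducible gauge theories. There the usual truncation fails, because the subspace to be discarded need not be stable under the elements of degree 0.

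Two further examples show that the failure in part 2 is not just a matter of one or two degrees. A four-dimensional algebra with lowest degree $-2$ has no bounded strict model with that lowest degree. A seven-dimensional algebra in degrees $[-10r,10r]$ forces every strict model to reach degree $14r$ or $-14r$.

The counterexamples use the homology of Lie algebras whose relations are forced by bounds on a grading. A related vanishing conjecture for free Jordan algebras was made by Kashuba and Mathieu [KM] and disproved by Dotsenko and Hentzel [DH]. That work suggested where to look, but none of its results is used here.

After fixing conventions and recalling the two truncations, we describe how to enlarge a dg Lie algebra freely, and use this to prove part 1. We then give an obstruction, prove part 2, and present the two further examples. The last section returns to the transfer theorem.

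## Notation and Conventions

The ground field $k$ has characteristic zero, and no finiteness is assumed unless stated. We use the cochain conventions of [LS]: $l_n$ is graded skew symmetric of degree $2-n$, and interchanging symbols of degrees $m$ and $n$ introduces $(-1)^{mn}$. An sh Lie algebra is **minimal** if $l_1=0$.

We write $S(W)$ and $\mathbb L(W)=\bigoplus_n\mathbb L_n(W)$ for the graded symmetric algebra and the free graded Lie algebra on $W$, and $U$ for the enveloping algebra. In characteristic zero, $S^n$ and $\mathbb L_n$ are direct summands of tensor powers, so they commute with cohomology. For a complex $C$, the subcomplex of elements of degree $\ge r$ is $C^{\ge r}$, and $Z^r(C)$ denotes the cocycles of degree $r$.

We use two standard facts.

**(A)** Every sh Lie algebra is quasi-isomorphic to a minimal one, unique up to sh isomorphism. Quasi-isomorphic sh Lie algebras are connected by an sh quasi-isomorphism in each direction ([Ko, §4], [LV, Ch. 10]).

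**(B)** Every sh Lie algebra $L$ has a strict model that is free, as a graded Lie algebra, on a shifted copy of $S^{\ge1}(L[1])$. The generator corresponding to $v_1,\dots,v_n\in L$ has degree $1+\sum(|v_i|-1)$ ([H], [LV, Ch. 11]).

## The two truncations

**Proposition 1.** *Part 1 of the Main Theorem holds if $b\le0$ or $a\ge1$.*

*Proof.* Suppose $b\le 0$. In any strict model $M$, the subalgebra $M'=M^{<b}\oplus Z^b(M)$ has the same cohomology as $M$. It has no positive degrees, and its elements of degree 0 are cocycles. Hence the acyclic subcomplex $M'^{<a}\oplus dM'^{a-1}$ is an ideal, and the quotient is the required model.

Suppose $a\ge1$. Applying (B) to the minimal model gives a strict model $M$ in degrees $\ge a$. Let $C$ be a complement to $Z^b(M)$ in $M^b$. Then $C\oplus M^{>b}$ is an acyclic ideal, and we divide by it. ∎

## Free extensions

Let $A$ be a dg Lie algebra and $\mathfrak k\subset A$ a Lie subalgebra consisting of cocycles of degree 0. Let $E$ be a complex of $\mathfrak k$-modules that contains $A$, with its adjoint action, as a subcomplex.

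**Definition.** The **free extension** $A\langle E\rangle$ is the dg Lie algebra generated by the complex $E$, subject to the relations that its bracket extend the bracket of $A$ and the action of $\mathfrak k$ on $E$.

A map out of $A\langle E\rangle$ is therefore a map of dg Lie algebras out of $A$, together with a $\mathfrak k$-linear chain map extending it to $E$.

**Lemma 2.** *Put $T=E/A$ and $Y=U(A)\otimes_{U(\mathfrak k)}T$. There is a natural exhaustive filtration $A=F_0\subset F_1\subset\cdots$ of $A\langle E\rangle$ by complexes of $\mathfrak k$-modules, with*
$$F_n/F_{n-1}\cong\mathbb L_n(Y).$$
*In turn, $Y$ has a natural exhaustive filtration with quotients $S^i(A/\mathfrak k)\otimes T$, $i\ge0$. The term $i=0$ is $E/A\subset F_1/F_0$.*

*Proof.* The statement about $Y$ is the Poincaré–Birkhoff–Witt (PBW) theorem. Form the pushout $\tilde E$ of the dg $A$-modules
$$U(A)\otimes_{U(\mathfrak k)}E\longleftarrow U(A)\otimes_{U(\mathfrak k)}A\longrightarrow A .$$
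The left arrow is injective, because $U(A)$ is free over $U(\mathfrak k)$. So $\tilde E$ contains $A$, with quotient $Y$. By the universal property, $A\langle E\rangle$ is generated by $\tilde E$ subject to $[x,e]=x\cdot e$ for $x\in A$, $e\in\tilde E$.

Choose a graded complement $W$ to $A$ in $\tilde E$. In the enveloping algebra, use these relations to move letters from $A$ to the left of letters from $W$, and to order the letters from $A$ as in the PBW theorem. There are two kinds of overlap. Those with three letters from $A$ are resolved by the Jacobi identity. Those with one letter from $W$ and two from $A$ are resolved by the module identity for $\tilde E$. By the diamond lemma [Be], the enveloping algebra is the tensor product of $U(A)$ and the tensor algebra on $W$. Hence $A\oplus\mathbb L(W)\to A\langle E\rangle$ is injective.

Let $F_n=A\oplus\mathbb L_{\le n}(W)$. Acting by $A$, or by $d$, on a bracket of $n$ letters from $W$ replaces one letter at a time by an element of $A\oplus W$. By induction on $n$, the terms in which that element lies in $A$ belong to $F_{n-1}$. Thus $F_n$ is stable under $A$ and $d$, the $F_n$ exhaust $A\langle E\rangle$, and $F_n/F_{n-1}=\mathbb L_n(\tilde E/A)$. ∎

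A complex of $\mathfrak k$-modules is **semifree** if it has a well-ordered homogeneous $U(\mathfrak k)$-basis such that the differential of each basis element involves only earlier ones. Every chain map factors as an inclusion with semifree cokernel followed by a quasi-isomorphism.

Suppose we have maps $L\leftarrow A_0\to B_0$ of dg Lie algebras containing $\mathfrak k$, both the identity on $\mathfrak k$, with $A_0\to B_0$ a quasi-isomorphism. Construct $L\leftarrow A_n\to B_n$ recursively, as follows.

- Factor $A_n\to L$ as $A_n\subset E_n\to L$, with $T_n=E_n/A_n$ semifree and $E_n\to L$ a quasi-isomorphism of complexes of $\mathfrak k$-modules.
- Choose a complex of $\mathfrak k$-modules $E'_n\supset B_n$ and a $\mathfrak k$-linear chain map $E_n\to E'_n$ that extends $A_n\to B_n$ and induces a quasi-isomorphism $T_n\to E'_n/B_n$. The pushout $B_n\sqcup_{A_n}E_n$ is one such choice.
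- Put $A_{n+1}=A_n\langle E_n\rangle$ and $B_{n+1}=B_n\langle E'_n\rangle$.

**Lemma 3.** *The maps $L\leftarrow\bigcup A_n\to\bigcup B_n$ are quasi-isomorphisms.*

*Proof.* By Lemma 2 and induction, each $A_n\to B_n$ is a quasi-isomorphism. Since $A_n\subset E_n\subset A_{n+1}$, we have $\bigcup A_n=\bigcup E_n$, and each $E_n\to L$ is a quasi-isomorphism. ∎

## Ghosts without ghosts for ghosts

In this section $L$ has no cohomology in negative degrees, and $\mathfrak g=H^0(L)$. By (B) we may assume that $L$ is strict. We first remove the negative degrees, keeping control of the $\mathfrak g$-module structure, and then remove the degrees above $b$.

Call a complex $C$ of $\mathfrak g$-modules **cofibrant** if its terms are projective and $\operatorname{Hom}_{\mathfrak g}(C,-)$ preserves acyclic complexes. Maps from such a $C$ in the derived category are homotopy classes of chain maps [Sp]. Semifree complexes and bounded complexes of projectives are cofibrant. Cofibrancy passes to summands, to the third term of a termwise split exact sequence, and to unions of increasing sequences with cofibrant successive quotients. It is also preserved by tensoring over $k$ with any complex $C'$, because
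$$\operatorname{Hom}_{\mathfrak g}(C\otimes C',-)=\operatorname{Hom}_{\mathfrak g}(C,\operatorname{Hom}_k(C',-)).$$
The same formula shows that the tensor product of a projective module with any module is projective.

**Definition.** A complex $C$ of $\mathfrak g$-modules is **good** if it is concentrated in degrees $\ge0$ and $C^{\ge1}$ is cofibrant.

Good complexes are closed under summands, extensions and increasing unions with good successive quotients. They are also closed under tensor products, since $(C\otimes C')^{\ge1}$ has the subcomplex $C^{\ge1}\otimes C'$ with quotient $C^0\otimes C'^{\ge1}$.

**Lemma 4.** *$L$ has a strict model $B$ that contains $\mathfrak g$ as $Z^0(B)$ and is good.*

*Proof.* First apply Lemma 3 with $\mathfrak k=0$, $A_0=L^{<0}\oplus Z^0(L)$ and $B_0=\mathfrak g$. This lets us assume that $\mathfrak g$ is a subalgebra of $Z^0(L)$ mapping isomorphically onto $H^0(L)$.

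Now run the construction again with $\mathfrak k=A_0=B_0=\mathfrak g$. We maintain two conditions:

(i) $H^i(A_n)\to H^i(L)$ is bijective for $i\le0$ and injective for $i=1$;

(ii) $B_n$ is good.

Both hold for $n=0$. Given (i), the complexes $A_n/\mathfrak g$ and $T_n$ have cohomology only in degrees $\ge1$. By Lemma 2, $A_{n+1}/E_n$ then has cohomology only in degrees $\ge2$. This proves (i) for $n+1$.

To obtain (ii), let $P=B_n\sqcup_{A_n}E_n$ and choose
$$E'_n=P/(P^{<0}\oplus dP^{-1}).$$
We check that $B_n$ injects into $E'_n$. In negative degrees $P$ agrees with $P/B_n=T_n$. If $e\in P^{-1}$ and $de\in B_n$, then $e$ is a cocycle in $T_n$, hence a boundary in $T_n$, hence a boundary in $P$. So $de=0$, as required.

The quotient $E'_n/B_n$ is $T'_n=T_n/(T_n^{<0}\oplus dT_n^{-1})$. The map $T_n\to T'_n$ is a quasi-isomorphism. Also $T'_n$ is good, because its part in degrees $\ge1$ is the semifree complex $T_n^{\ge1}$. Since $B_n/\mathfrak g$ is good, Lemma 2 and the closure properties show that $B_{n+1}/B_n$ is good. Hence so are $B_{n+1}$ and $B=\bigcup B_n$. By Lemma 3, $B$ is a strict model of $L$. ∎

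Dividing $B$ by $B^{>b}$ creates unwanted cohomology in degree $b$. The next lemma removes such cohomology, at the cost of creating more of the same kind.

**Lemma 5.** *Let $b\ge1$ and let $M$ be a dg Lie algebra concentrated in degrees $[0,b]$, with $Z^0(M)=\mathfrak g$. Suppose $H^b(M)=K\oplus Q$ as $\mathfrak g$-modules, with $Q$ projective. There is a map $M\to M'$ to a dg Lie algebra concentrated in degrees $[0,b]$ that is bijective on $H^{<b}$ and has kernel $Q$ and projective cokernel on $H^b$.*

*Proof.* Let $T$ be a copy of $Q$ in degree $b-1$. By projectivity, the inclusion $Q\subset H^b(M)$ lifts to a $\mathfrak g$-linear map $d:T\to M^b$. This makes $E=M\oplus T$ a complex, with
$$H^{<b}(E)=H^{<b}(M),\qquad H^b(E)=H^b(M)/Q .$$
Taking $\mathfrak k=\mathfrak g$, put $D=M\langle E\rangle$ and $M'=D/D^{>b}$.

As a graded Lie algebra, $D=M\ltimes\mathbb L(U(M)\otimes_{U(\mathfrak g)}T)$ by Lemma 2. Filter $D$ by letting $G_0=\mathfrak g$ and letting $G_n$ be spanned by brackets of at most $n$ elements of $E$. In particular $G_1=E$. By PBW, the quotient $\Gamma_n=G_n/G_{n-1}$, for $n\ge1$, is the weight $n$ part of
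$$\Gamma=\bar M\ltimes\mathbb L\bigl(S(\bar M)\otimes T\bigr),\qquad \bar M=M/\mathfrak g .$$
Here $\bar M$ is *abelian*, the elements of $\bar M$ and $T$ have weight 1, and the differential is the derivation induced by that of $E/\mathfrak g$. For $n\ge2$, the complex $\Gamma_n$ is concentrated in degrees $\ge b-1$. We claim that
$$d:\Gamma_n^{b-1}\to\Gamma_n^{b}\quad\text{is injective with projective cokernel for } n\ge2. \tag{1}$$

For injectivity we must show $H^{b-1}(\Gamma_n)=0$. Filter $\Gamma_n$ by the number of factors from $T$. The first page of the spectral sequence is the weight $n$ part of $\bar H\ltimes\mathbb L(S(\bar H)\otimes T)$, where $\bar H=H(\bar M)$ lies in degrees $\ge1$.

If $b\ge2$, this page lies in degrees $\ge\min(b,2b-2)=b$, and we are done. If $b=1$, its part of degree 0 is $\mathbb L_n(T)$. Its part of degree 1 is identified with $T^{\otimes(n-1)}\otimes\bar H^1$ by
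$$t_1\otimes\dots\otimes t_{n-1}\otimes v\longmapsto[t_1,[\dots[t_{n-1},v]\dots]].$$
The next differential is then the Fox derivative
$$\mathbb L_n(T)\subset T^{\otimes n}\xrightarrow{\,1\otimes d\,}T^{\otimes(n-1)}\otimes\bar H^1 .$$
It is injective because $T\to\bar H^1=H^1(M)$ is injective.

For the cokernel, the projection $M^b\to H^b(M)\to Q$ gives a splitting $\bar M=\bar M'\oplus dT$ of complexes of $\mathfrak g$-modules. Split $\Gamma_n$ according to the total number $q$ of factors from $T\oplus dT$. The differential preserves $q$, and $q\ge1$ when $n\ge2$. The construction is functorial in the vector space $Q$, so the $q$-th summand has the form
$$(C_{n,q}\otimes Q^{\otimes q})_{\Sigma_q}.$$
Here $C_{n,q}$ is a complex of $\mathfrak g$-modules, built from $\bar M'$, with a commuting action of the symmetric group $\Sigma_q$. The cokernel of $d$ on this summand is therefore a direct summand of a module tensored with $Q^{\otimes q}$, and is projective. This proves (1).

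By (1), $M'/E$ is a two-term complex in degrees $b-1,b$ with injective differential. Its cokernel has an increasing filtration with projective quotients, and so is projective. The long exact sequence for $E\subset M'$ now proves the lemma. ∎

**Theorem 6.** *If $b\ge1$ and $L$ has cohomology in degrees $[0,b]$, then $L$ has a strict model concentrated in degrees $[0,b]$.*

*Proof.* Take $B$ from Lemma 4, and let $Q_0=Z^{b+1}(B)$. Both $B^{\ge1}$ and the bounded complex $B^{\ge1}/B^{>b}$ are cofibrant, hence so is $B^{>b}$. Since $H^{>b}(B)=0$, the complex $B^{>b}$ is quasi-isomorphic to $Q_0[-b-1]$. For any $\mathfrak g$-module $W$, it follows that $\operatorname{Ext}^1_{\mathfrak g}(Q_0,W)$ is the space of homotopy classes of maps $B^{>b}\to W[-b]$. This space is zero, as $B^{>b}$ vanishes in degree $b$. Thus $Q_0$ is projective.

Put $M_0=B/B^{>b}$. The map $B\to M_0$ is bijective on $H^{<b}$, and there is an exact sequence
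$$0\to H^b(B)\to H^b(M_0)\to Q_0\to0,$$
which splits. Repeated use of Lemma 5 gives $M_0\to M_1\to\cdots$, all concentrated in degrees $[0,b]$, with
$$H^{<b}(M_n)=H^{<b}(B),\qquad H^b(M_n)=H^b(B)\oplus Q_n .$$
Here $Q_n$ is projective and maps to zero in $H^b(M_{n+1})$. Hence $B\to\varinjlim M_n$ is a quasi-isomorphism. ∎

Together with Proposition 1, this proves part 1 of the Main Theorem.

## An obstruction

From now on, $\mathfrak g$ is a graded Lie algebra with zero differential. For a graded skew symmetric map $\varphi$ of $n-1$ arguments, write
$$\delta\varphi(w_1,\dots,w_n)=\sum_\sigma(-1)^\sigma e(\sigma)\,\varphi([w_{\sigma(1)},w_{\sigma(2)}],w_{\sigma(3)},\dots,w_{\sigma(n)}).$$
The sum is over $(2,n-2)$ unshuffles, and $e(\sigma)$ is the Koszul sign. Up to an overall sign, $\delta$ is the Chevalley–Eilenberg differential with trivial coefficients. The following construction is standard; compare [BC].

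**Definition.** Let $c$ be a homogeneous $k$-valued $n$-cocycle on $\mathfrak g$, with $n\ge3$. The minimal sh Lie algebra $\mathfrak g_c=\mathfrak g\oplus kz$ has $l_2$ equal to the bracket of $\mathfrak g$ and $l_n=c\,z$. All other brackets vanish, as do all brackets with $z$ as an argument. The degree of $z$ is chosen so that $l_n$ has degree $2-n$.

The sh Lie identities for $\mathfrak g_c$ reduce to the Jacobi identity and $\delta c=0$.

**Lemma 7.** *Let $M$ be a strict model of $\mathfrak g_c$ and $Z$ its graded Lie algebra of cocycles. There is a surjective homomorphism $\pi:Z\to(\mathfrak g_c,l_2)$ with kernel $dM$, and a graded skew symmetric map $\varphi:Z^{\otimes(n-1)}\to kz$, such that*
$$l_n(\pi w_1,\dots,\pi w_n)=\delta\varphi(w_1,\dots,w_n). \tag{2}$$
*In particular, if the inclusion $\mathfrak g\subset\mathfrak g_c$ lifts to a homomorphism $\mathfrak g\to Z$, then $c$ is a coboundary.*

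*Proof.* By (A) there is an sh quasi-isomorphism $(f_1,f_2,\dots):M\to\mathfrak g_c$. Restrict it to $Z$, where the differential vanishes, and put $\pi=f_1$. The morphism identity with two arguments says that $\pi$ is a homomorphism.

Now take the $z$-component of the identity with $n$ arguments. On the source side only $f_{n-1}$ composed with the bracket occurs. On the target side only $l_n(f_1,\dots,f_1)$ has a $z$-component. This is (2), with $\varphi$ equal up to sign to the $z$-component of $f_{n-1}$. ∎

Bounds on $M$ force some relations in cohomology to hold among cocycles. If $M$ is concentrated in degrees $[a,b]$, it has no nonzero boundaries in degree $a$. So for homogeneous $w\in Z$,
$$\pi w=0\ \text{ and }\ |w|\notin[a+1,b]\quad\Longrightarrow\quad w=0. \tag{3}$$

## Degrees of both signs

Fix $a<0<b$. Define integers $\varepsilon,p,m,j$ by the following table, and put $N=2m-j+1$.

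| | $\varepsilon$ | $p$ | $m$ | $j$ |
|---|---|---|---|---|
| $b\le-a$ | $1$ | $a$ | $b-a$ | $b$ |
| $b>-a$ | $-1$ | $b$ | $b-a-1$ | $-a$ |

In both cases $1\le j\le m$, and the following hold.

(a) The numbers $\varepsilon$ and $p+\varepsilon i$, for $0\le i\le m$, lie in $[a,b]$.

(b) The number $2p+\varepsilon N-1$ lies in $[a,b]$. It is $b$ in the first case and $a$ in the second.

(c) The numbers $p+\varepsilon(m+1)$ and $2p+\varepsilon j$ lie outside $[a+1,b]$. They are $b+1$ and $2a+b$ in the first case, and $a$ and $2b+a$ in the second.

Let $X$ have basis $x_1,\dots,x_N$ in degree $\varepsilon$, and let $\Lambda X$ be its exterior algebra. Write $\int$ for the coefficient of $x_1\cdots x_N$ in $\Lambda X$. Take symbols $u,u'$ of degree $p$, and put
$$V=(\Lambda X/\Lambda^{>m}X)\,u,\qquad V'=(\Lambda X/\Lambda^{>m}X)\,u',\qquad \mathfrak g=X\ltimes(V\oplus V').$$
Both $X$ and $V\oplus V'$ are abelian, and $X$ acts by left multiplication. Define a graded skew symmetric trilinear form by
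$$c(y,\alpha u,\beta u')=\int y\,\alpha\,\beta,\qquad y\in X,\quad\alpha\in\Lambda^mX,\quad\beta\in\Lambda^{m-j}X,$$
with all components not obtained from these by permutation equal to zero.

**Lemma 8.** *The form $c$ is a cocycle, and $\mathfrak g_c$ is concentrated in degrees $[a,b]$.*

*Proof.* Up to order, $\delta c$ can be nonzero only on arguments $(y,y',\alpha u,\beta u')$ with $y,y'\in X$. For $\alpha,\beta$ of fixed degrees, every term of $\delta c$ is a fixed multiple of $\int yy'\alpha\beta$. So $\delta c$ changes sign when $y$ and $y'$ are interchanged. But $y$ and $y'$ are odd, so graded skew symmetry says that it is unchanged. Hence $\delta c=0$.

The degree of $z$ is $2p+\varepsilon N-1$, so (a) and (b) give the second assertion. ∎

*For $[a,b]=[-1,1]$ we have $m=2$, $j=1$ and $N=4$, and $\mathfrak g_c$ has dimension 27.*

**Theorem 9.** *The algebra $\mathfrak g_c$ has no strict model concentrated in degrees $[a,b]$.*

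*Proof.* Suppose that $M$ is such a model, and take $Z,\pi,\varphi$ from Lemma 7. Lift $x_1,\dots,x_N,u,u'$ to elements of $Z$ with the same names.

Let $\Theta$ be the exterior algebra on generators $\theta_1,\dots,\theta_N$ of degree $-\varepsilon$, and extend all maps $\Theta$-multilinearly by the sign rule. In $\Theta\otimes Z$ put
$$\xi=\sum_r\theta_r\otimes x_r,\qquad u_i=(\operatorname{ad}\xi)^iu,\qquad u'_i=(\operatorname{ad}\xi)^iu' .$$
The element $\xi$ has degree 0. The coefficients of $u_i$ and $u'_i$ lie in $Z^{p+\varepsilon i}$.

The elements $u_{m+1}$, $u'_{m+1}$ and $[u_i,u'_{i'}]$ are all killed by $\pi$. By (c) and (3),
$$u_{m+1}=u'_{m+1}=0,\qquad [u_i,u'_{i'}]=0\quad\text{for } i+i'=j. \tag{4}$$

Let $R=k[s,t]/(s^{m+1},t^{m+1})$, graded by polynomial degree. Define a linear map $\Phi:R\to\Theta\otimes Z$ by $\Phi(s^it^{i'})=[u_i,u'_{i'}]$. By (4) and the Jacobi identity,
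$$\Phi((s+t)\rho)=[\xi,\Phi(\rho)],\qquad \Phi(R_j)=0 .$$
Regard $R$ as the tensor square of the irreducible $\mathfrak{sl}_2$-module of dimension $m+1$. The raising operator is multiplication by $s+t$, and $R_i$ is the weight space of weight $2i-2m$. Hence
$$(s+t)^{2m-2j}:R_j\longrightarrow R_{2m-j}$$
is bijective. It follows that $\Phi(R_{2m-j})=0$, that is,
$$[u_{m-i},u'_{m-j+i}]=0\qquad(0\le i\le j). \tag{5}$$

Since $\xi$ has degree 0, equation (2) reads
$$l_3(\pi\xi,\pi v,\pi v')=\varphi([\xi,v],v')+\varphi(v,[\xi,v'])-\varphi(\xi,[v,v']).$$
Put $v=u_{m-i}$ and $v'=u'_{m-j+i}$, multiply by $(-1)^i$, and sum over $0\le i\le j$. The terms $\varphi(\xi,[v,v'])$ vanish by (5). The other terms on the right telescope to
$$\varphi(u_{m+1},u'_{m-j})+(-1)^j\varphi(u_{m-j},u'_{m+1}),$$
which vanishes by (4). On the left, only $i=0$ contributes, by the definition of $c$. Therefore
$$l_3(\pi\xi,\pi u_m,\pi u'_{m-j})=0. \tag{6}$$

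We now compute (6) directly. We have
$$\pi u_i=\pm\, i!\sum_{|I|=i}\theta_I\otimes x_Iu,$$
with a sign depending only on $i$, and similarly for $u'_i$. The nonzero terms in (6) are indexed by the decompositions
$$\{1,\dots,N\}=\{r\}\sqcup I\sqcup J,\qquad |I|=m,\quad |J|=m-j .$$
All these terms carry the same Koszul sign, and for each of them
$$\theta_r\theta_I\theta_J\int x_rx_Ix_J=\theta_1\cdots\theta_N .$$
There are $N!/(m!\,(m-j)!)$ decompositions. So the left side of (6) is $\pm N!\,\theta_1\cdots\theta_N\otimes z\ne0$, a contradiction. ∎

This completes the proof of the Main Theorem.

## How far the range must grow

First, raising the upper bound may not help at all. Grade $\mathfrak{sl}_2$ by $|e|=2$, $|h|=0$, $|f|=-2$, and let $c$ be a nonzero alternating trilinear form on it. This is a cocycle and not a coboundary. The algebra $(\mathfrak{sl}_2)_c$ is the string Lie 2-algebra of [BC] with a new grading. It has dimension one in each of the degrees $-2,-1,0,2$.

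**Theorem 10.** *The algebra $(\mathfrak{sl}_2)_c$ has no strict model concentrated in degrees $[-2,b]$, for any finite $b$.*

*Proof.* Suppose it has one. Lift $e$ and $f$ to $Z$, and put $h=[e,f]$. By (3), $[h,f]=-2f$. We correct $e$ by the classical argument of Morozov [J, Ch. III].

Write $\mathsf E,\mathsf F,\mathsf H$ for the adjoint actions of $e,f,h$ on $Z$. From $[\mathsf E,\mathsf F]=\mathsf H$ and $[\mathsf H,\mathsf F]=-2\mathsf F$ we get
$$[\mathsf E,\mathsf F^{i+1}]=(i+1)(\mathsf H+i)\mathsf F^i .$$
So $\mathsf H+i$ maps $\ker\mathsf F\cap\operatorname{im}\mathsf F^i$ into $\ker\mathsf F\cap\operatorname{im}\mathsf F^{i+1}$. Since $Z$ is bounded, $\mathsf F^n=0$ for some $n$, and then $\prod_{i=0}^{n-1}(\mathsf H+i)$ annihilates $\ker\mathsf F$. Hence $\mathsf H-2$ is invertible on $\ker\mathsf F$, and its inverse is a polynomial in $\mathsf H$.

The element $\rho=[h,e]-2e$ lies in $\ker\mathsf F$, and $\pi\rho=0$. Put $e'=e-(\mathsf H-2)^{-1}\rho$. Then
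$$\pi e'=\pi e,\qquad [e',f]=h,\qquad [h,e']=2e'.$$
Thus $\mathfrak{sl}_2$ lifts to $Z$, contradicting Lemma 7. ∎

Second, widening the range at both ends by a fixed number of degrees does not suffice.

**Theorem 11.** *For every $r\ge1$ there is a seven-dimensional sh Lie algebra in degrees $[-10r,10r]$ such that every strict model is nonzero in some degree $i$ with $|i|\ge14r$.*

*Proof.* Let $\mathfrak n$ be the span of the positive root vectors of the split Lie algebra of type $G_2$. It has generators $x,y$ with the Serre relations
$$(\operatorname{ad}x)^4y=0,\qquad(\operatorname{ad}y)^2x=0$$
as defining relations [Ka, Theorem 9.11]. Put $|x|=6r$ and $|y|=-10r$. The six root vectors then have degrees
$$6r,\ -10r,\ -4r,\ 2r,\ 8r,\ -2r,$$
with sum zero. Let $c$ be a volume form on $\mathfrak n$. Since $\mathfrak n$ is nilpotent, this 6-cocycle is not a coboundary. The degree of $z$ is $-4$, so $\mathfrak n_c$ lies in degrees $[-10r,10r]$.

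The two Serre relations have degrees $14r$ and $-14r$. In a strict model that vanishes in these degrees, any lifts of $x$ and $y$ to $Z$ satisfy them. Then $\mathfrak n$ lifts to $Z$, contradicting Lemma 7. ∎

## Transfer from strict algebras

*Part 1, with $[a,b]=[0,3]$, says that an irreducible gauge theory has a formulation with quadratic field equations that needs neither ghosts for ghosts nor identities among Noether identities. Part 2 says that no such economy can be guaranteed once ghosts for ghosts are present.* These statements concern the sh Lie algebra alone. The strict models constructed here are usually infinite-dimensional, and we claim neither locality nor an invariant inner product for them. We also leave open whether every sh Lie algebra with bounded cohomology has some bounded strict model.

The minimal structure transferred to the cohomology of a dg Lie algebra is quasi-isomorphic to that algebra. By the uniqueness in (A), the Main Theorem therefore gives the following sharp converse to the transfer theorem of [LS].

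**Theorem 12.** *For integers $a\le b$, the following are equivalent.*

1. *Every minimal sh Lie algebra concentrated in degrees $[a,b]$ is sh isomorphic to one obtained by transfer from a dg Lie algebra concentrated in degrees $[a,b]$.*
2. *Every finite-dimensional minimal sh Lie algebra concentrated in degrees $[a,b]$, with $l_n=0$ for $n\ge4$, is obtained in this way.*
3. *$a\ge0$ or $b\le0$.*
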